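\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]

\def\Proof{\noindent \it Proof -- \rm}
\def\qed{\hspace{3.5mm} \hfill \vbox{\hrule height 3pt depth 2 pt width 2mm}
\bigskip}

\def\Sym{{\bf Sym}}
\def\MR{{\bf MR}}
\def\PP{\mathring{\mathcal P}}
\def\GP{{\mathcal P}}
\def\PQ{\mathring{\mathcal Q}}
\def\GQ{{\mathcal Q}}
\def\SG{{\mathfrak S}}
\def\CC{{\mathbb C}}
\def\xx{{\bf x}}

\title{The unital higher order peak algebras by substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Aguiar, Novelli and Thibon
[arXiv:0810.4634] on the unital higher order peak algebras, including their
Hilbert series and their lift to the Mantaci-Reutenauer algebra of type $B$.
It consists of one substitution and one factorization of generating series.
The same factorization proves the conjecture stated in their paper.
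\end{abstract}

\maketitle

\section{Introduction}

The \emph{descent algebra} of $\SG_n$ consists of those elements of the group
algebra in which the coefficient of a permutation $w$ depends only on the
positions $i$ where $w(i)>w(i+1)$. Using instead the positions where
$w(i-1)<w(i)>w(i+1)$, one obtains the \emph{peak algebra}, which was enlarged
to a unital algebra by Aguiar, Bergeron and Nyman \cite{ABN}.

In the language of noncommutative symmetric functions \cite{NCSF1}, the peak
algebras form the image of the $(1-q)$-transform of \cite{NCSF2} at $q=-1$.
The other roots of unity give the \emph{higher order peak algebras} of Krob and
Thibon \cite{KT}. Aguiar, Novelli and Thibon \cite{ANT} extended these to
unital algebras, found their dimensions, and realized them as quotients of
subalgebras of the \emph{Mantaci-Reutenauer algebra} \cite{MR}.

In \cite{ANT}, stability under the internal product is obtained by successive
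coproduct expansions, combined with a left ideal property and with the fact
that internal multiplication by the elementary functions is an
anti-automorphism. The dimensions are deduced from \cite{KT}, where they rest
in turn on the diagonalization of the $(1-q)$-transform by Lie idempotents
\cite{NCSF2}. The sequel \cite{NST} takes the theorem as known, and we have
found no other proof covering all roots of unity. For $q=-1$, there is also
Petersen's approach by enriched $P$-partitions \cite{Pe}.

We will see that none of these tools is needed. The $(1-q)$-transform is
defined by a series of the form $\tau(\sigma)^{-1}\sigma$, where $\tau$ is an
algebra morphism, and it suffices to watch what happens to this expression when
$\sigma$ is multiplied by another series. Multiplication on the right gives the
stability. Multiplication on the left gives a basis, hence the dimensions. Only
the defining rules of the internal product are assumed.

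As a by-product, we prove Conjecture 6.1 of \cite{ANT}, which is established
there for $q=\pm1$. We are not aware of an earlier proof of the general case.

\section{Notations and background}

\subsection{Noncommutative symmetric functions}

Let $q$ be a complex number or an indeterminate. The ground field is $\CC(q)$.
The algebra $\Sym$ is freely generated by elements $S_n$ of degree $n\ge1$, and
$S_0=1$. Its coproduct makes $\sigma=\sum_{n\ge0}S_n$ \emph{grouplike}:
$\Delta\sigma=\sigma\otimes\sigma$.

The \emph{internal product} $*$ is the opposite of the product of the descent
algebra on each $\Sym_n$, and is zero between different degrees. It is
associative, has $\sigma$ as neutral element, and obeys the splitting formula
\cite[Section 5.1]{NCSF1}
\begin{equation}\label{split}
(FF')*G=\sum_{(G)}(F*G_{(1)})(F'*G_{(2)})\,.
\end{equation}
A graded $*$-subalgebra is called \emph{unital} if it contains every $S_n$.
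Without the prefix $*$, the words algebra and module refer to the ordinary
product, and subalgebras contain $1$.

\subsection{The Mantaci-Reutenauer algebra}

The algebra $\MR$ is freely generated by elements $S_n$ and $\bar S_n$ of
degree $n\ge1$. The bar extends to an involutive automorphism, and both
$\sigma$ and $\bar\sigma$ are grouplike. The internal product of $\MR$ is again
associative and zero between different degrees. It is determined by
\eqref{split} and by $\sigma*G=G*\sigma=G$, $\bar\sigma*G=\bar G$
(see \cite{MR,NT}).

\subsection{Series and substitutions}\label{subst}

By a \emph{series}, in $\Sym$ or in $\MR$, we mean a formal sum
$g=1+g_1+g_2+\cdots$ with $g_n$ of degree $n$. The $g_n$ may depend
polynomially on commuting variables $\xx=(x_1,\dots,x_k)$, which are treated as
scalars. We write $g(x)=\sum x^ng_n$, and say that $g$ is a series \emph{over}
a graded subalgebra $V$ if all the $g_n$ lie in $V[\xx]$. The series over $V$
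form a group under multiplication, and so do the grouplike series.

For a grouplike series $g$, Formula \eqref{split} reads $(FF')*g=(F*g)(F'*g)$.
Thus, as is well known, \emph{the map $F\mapsto F*g$ is the substitution of $g$
for $\sigma$}, that is, the algebra morphism defined by $S_n\mapsto g_n$ (and
by $\bar S_n\mapsto\bar g_n$ in $\MR$). In particular, it preserves degrees and
commutes with the bar.

\section{The unital higher order peak algebras}

\subsection{}

Let $\tau$ be the bialgebra endomorphism of $\Sym$ which multiplies $\Sym_n$ by
$q^n$. The series
\begin{equation}\label{theta}
\theta=\tau(\sigma)^{-1}\sigma\,,
\end{equation}
usually written $\sigma_1((1-q)A)$, is grouplike. The $(1-q)$-transform is the
substitution $F\mapsto F*\theta$, so that its image $\PP$ is the subalgebra
generated by the $\theta_n$. As in \cite{ANT}, let
\begin{equation}
\GP=\sum_{n\ge0}S_n\PP\,.
\end{equation}

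\begin{theorem}[{\cite[Theorem 4.1]{ANT}}]\label{thP}
The space $\GP$ is a unital $*$-subalgebra of $\Sym$. If $q$ is a primitive
$r$-th root of unity, then
\begin{equation}\label{hilb}
\sum_{n\ge0}\dim\GP_n\,t^n=\frac1{1-t-t^2-\dots-t^r}\,.
\end{equation}
\end{theorem}

\Proof
\emph{Stability.} Let $h=\theta(x_1)\cdots\theta(x_k)$ and $g=\sigma h$, so that
\begin{equation}
g_n=\sum_{i_0+\dots+i_k=n}x_1^{i_1}\cdots x_k^{i_k}\,
S_{i_0}\theta_{i_1}\cdots\theta_{i_k}\,.
\end{equation}
As $k$ and $n$ vary, the coefficients of these polynomials span $\GP$. We must
therefore show that $\phi:F\mapsto F*g$ sends $\GP$ into $\GP[\xx]$. Since $g$
is grouplike, $\phi$ is the substitution of $\sigma h$ for $\sigma$. It commutes
with $\tau$, whence
\begin{equation}\label{right}
\phi(\theta)=\tau(\sigma h)^{-1}\sigma h=\tau(h)^{-1}\,\theta\,h\,.
\end{equation}
The three factors on the right are series over $\PP$, so
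$\phi(\PP)\subseteq\PP[\xx]$. Hence
$\phi(S_n\PP)\subseteq g_n\PP[\xx]\subseteq\GP[\xx]$, as required. The units
$S_n$ belong to $\GP$ by definition.

\medskip
\emph{Dimensions.} Write
\begin{equation}\label{fact}
\sigma=\kappa T\,,\qquad\text{where}\quad\kappa=1+S_r+S_{2r}+\cdots\,.
\end{equation}
The series $\kappa^{-1}$ has terms only in degrees divisible by $r$, so the part
of $T=\kappa^{-1}\sigma$ in these degrees is $\kappa^{-1}\kappa=1$. In any other
degree, $T_n$ is $S_n$ plus a polynomial in $S_1,\dots,S_{n-1}$. By
triangularity, $S_r,S_{2r},\dots$ and the $T_n$ with $r\nmid n$ are free
generators of $\Sym$.

Since $\tau(\kappa)=\kappa$, we have
\begin{equation}\label{left}
\theta=\tau(\kappa T)^{-1}\kappa T=\tau(T)^{-1}T\,,
\end{equation}
so that the $\theta_n$ are polynomials in the $T_n$. Conversely, the term of
degree $n\ge1$ in $T=\tau(T)\theta$ gives
\begin{equation}
(1-q^n)T_n=\theta_n+\sum_{0<i<n}q^iT_i\,\theta_{n-i}\,.
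\end{equation}
As $T_n=0$ whenever $q^n=1$, all the $T_n$ are in $\PP$, by induction. Hence
they generate $\PP$.

Now $\sigma=\kappa T$ and $\kappa=\sigma T^{-1}$ show that the terms of $\sigma$
and those of $\kappa$ generate the same right $\PP$-module. Thus $\GP$ is
spanned by the products
\begin{equation}\label{basis}
S_{mr}T_{i_1}\cdots T_{i_k}\qquad(m,k\ge0,\quad r\nmid i_1,\dots,i_k)\,.
\end{equation}
These are distinct words in free generators, so they form a basis. The Hilbert
series of $\GP$ is therefore
\begin{equation}
\frac1{1-t^r}\left(1-\frac{t+\dots+t^{r-1}}{1-t^r}\right)^{-1}
=\frac1{1-t-\dots-t^r}\,.
\end{equation}
\qed

\subsection{}

Several ingredients of this proof have appeared before. The series $g$ is a
variant of the Cauchy kernel of \cite{NCSF1,NCSF2}. Computing internal products
on such kernels is dual to Gessel's multiplication of alphabets \cite{Ge}, which
is also the method of \cite{Pe}. Identity \eqref{right} is the grouplike
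counterpart of the last coproduct expansion in the proof of
\cite[Theorem 4.1]{ANT}. In this form it is just the rule for inverting a
product, and it makes the other steps unnecessary.

The series $T$ comes from the proof of \cite[Lemma 3.13]{KT}. Its terms are
ribbon functions up to sign. They are shown there to lie in $\PP$ by a discrete
Fourier transform, and to generate it by comparison with the previously computed
dimensions. Identity \eqref{left} gives both facts at once, and the dimensions
become a consequence. The products \eqref{basis} are used in
\cite[Section 5]{NST}. Factorizations similar to \eqref{fact}, but with
grouplike factors, occur there and, for $r=2$, in \cite[Theorem 1.5]{ABS}.

\section{Lifting to the Mantaci-Reutenauer algebra}

In $\MR$, define $\tau$ by $\tau(F)=q^n\bar F$ for $F$ of degree $n$, and
$\theta$ again by \eqref{theta}. This is the grouplike series
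$\sigma_1(A-q\bar A)$ of \cite{ANT}, and $F^\sharp=F*\theta$ is the
\emph{$\sharp$ transform}. By Section~\ref{subst}, its image $\PQ=\MR^\sharp$ is
the subalgebra generated by the $\theta_n$ and the $\bar\theta_n$. It is graded
and stable under the bar, hence under $\tau$. Let
\begin{equation}
\GQ=\sum_{n\ge0}S_n\PQ\,,
\end{equation}
and let $\pi:\MR\to\Sym$ be the bialgebra morphism sending $S_n$ and $\bar S_n$
to $S_n$.

\begin{theorem}[{\cite[Section 5.2]{ANT}}]\label{thQ}
For every $q$, the space $\GQ$ is a unital $*$-subalgebra of $\MR$, and $\PQ$ is
a left $*$-ideal of $\GQ$. The map $\pi$ is a $*$-homomorphism, which sends
$\GQ$ onto $\GP$ and $\PQ$ onto $\PP$.
\end{theorem}

\Proof
Take $g=\sigma h$, where now the $j$-th factor of $h$ is either $\theta(x_j)$ or
$\bar\theta(x_j)$. The coefficients of all these grouplike series span $\GQ$.
The substitution $\phi:F\mapsto F*g$ commutes with the bar and with $\tau$, so
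\eqref{right} still holds. Thus $\phi(\theta)$ and
$\phi(\bar\theta)=\overline{\phi(\theta)}$ are series over $\PQ$, and
$\phi(S_n\PQ)\subseteq g_n\PQ[\xx]\subseteq\GQ[\xx]$. This proves that $\GQ$ is
$*$-stable. It contains the $S_n$ and $\PQ$, and $\PQ=\MR*\theta$ is a left
$*$-ideal by associativity.

The equality $\pi(F*G)=\pi(F)*\pi(G)$ holds for all $G$ when $F$ is $S_n$ or
$\bar S_n$, since $\pi(\bar G)=\pi(G)$. It extends to all $F$ by \eqref{split}.
Finally, $\pi$ sends both $\theta$ and $\bar\theta$ to the series $\theta$ of
$\Sym$, which gives the two images.
\qed

\section{Further developments}

\subsection{Free generators of $\PQ$}

The proof of the main results of \cite{ANT} is complete. We now apply the second
half of the proof of Theorem~\ref{thP} to $\MR$. Let $q$ be a primitive $r$-th
root of unity. For $F\in\MR_n$ and $\epsilon=\pm1$, put
$F^\epsilon=F+\epsilon\bar F$, so that
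\begin{equation}
F=\tfrac12(F^++F^-)\qquad\text{and}\qquad
\tau(F^\epsilon)=\epsilon q^nF^\epsilon\,.
\end{equation}
Let $E=\frac1{2r}\sum_{j=0}^{2r-1}\tau^j$ be the projector onto the fixed points
of $\tau$. Then $E(F)=\frac12F^\epsilon$ if $q^n=\epsilon$, and $E(F)=0$ if
$q^n\ne\pm1$. Write $\sigma=\kappa T$ with $\kappa=E(\sigma)$, and set
\begin{equation}
D_r(t)=
\begin{cases}
1-2(t+\dots+t^r)&\text{for $r$ odd,}\\
1-2(t+\dots+t^r)+t^{r/2}&\text{for $r$ even.}
\end{cases}
\end{equation}

\begin{theorem}\label{thC}
{\rm (i)} The algebra $\PQ$ is freely generated by the $T_n^\epsilon$ with
$n\ge1$ and $q^n\ne\epsilon$. Its Hilbert series is $(1-t^r)/D_r(t)$.

{\rm (ii)} The $\kappa_n$ with $n\ge0$ and $q^n=\pm1$ form a basis of the right
$\PQ$-module $\GQ$. The Hilbert series of $\GQ$ is $1/D_r(t)$ for $r$ odd, and
$(1+t^{r/2})/D_r(t)$ for $r$ even.
\end{theorem}

\Proof
Since $\tau$ fixes $\kappa$, we have $E(T)=\kappa^{-1}E(\sigma)=1$. Let $n\ge1$.
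If $q^n=\epsilon$, it follows that $T_n^\epsilon=0$, while
$\kappa_n=\frac12S_n^\epsilon$. If $q^n\ne\epsilon$, then $\kappa_n^\epsilon=0$,
so that $T_n^\epsilon$ is $S_n^\epsilon$ plus a polynomial in generators of lower
degree. By triangularity, the $\kappa_n$ with $n\ge1$, $q^n=\pm1$ and the
$T_n^\epsilon$ with $q^n\ne\epsilon$ are free generators of $\MR$.

Identity \eqref{left} still holds. It shows that the $\theta_n$ and
$\bar\theta_n$ are polynomials in the $T_i^\pm$, and that
\begin{equation}
(1-\epsilon q^n)\,T_n^\epsilon
=\Bigl(\theta_n+\sum_{0<i<n}\tau(T_i)\,\theta_{n-i}\Bigr)^\epsilon\,.
\end{equation}
As $T_n^\epsilon=0$ whenever its coefficient vanishes, all the $T_n^\epsilon$ are
in $\PQ$, by induction. So the nonzero ones generate $\PQ$ freely. Their
generating series by degree is $\frac{2t}{1-t}-\frac{t^r}{1-t^r}$, from which
$\frac{t^{r/2}}{1-t^r}$ must be subtracted if $r$ is even. In both cases it
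equals $1-D_r(t)/(1-t^r)$, whence (i).

As before, $\sigma=\kappa T$ and $\kappa=\sigma T^{-1}$ give
$\GQ=\sum\kappa_n\PQ$, and the products of a nonzero $\kappa_n$ by a word in the
generators of $\PQ$ are distinct words in free generators of $\MR$. The Hilbert
series of $\GQ$ is thus that of $\PQ$ divided by $1-t^r$ for $r$ odd, and by
$1-t^{r/2}$ for $r$ even.
\qed

\subsection{}

Reading the signs $+$ and $-$ as the colors $0$ and $1$, we obtain
\cite[Conjecture 6.1]{ANT} from (i). Part (ii) confirms the series predicted for
$\GQ$ in \cite[Section 6.4]{ANT} when $r$ is odd. When $r$ is even, the
prediction is $1/D_r(t)$, and has to be corrected by the factor $1+t^{r/2}$. For
example, $r=2$ gives
\begin{equation}
\frac{1+t}{1-t-2t^2}=\frac1{1-2t}\,,
\end{equation}
as it should, since $\GQ_n$ is then the descent algebra of type $B_n$, of
dimension $2^n$.

\end{document}
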